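\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sha}{Sha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
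\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\RG}{\mathbf{R}\Gamma}

\begin{document}

\title{On Euler systems and tame deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kataoka and Sano that a higher rank Euler system yields one inclusion of the equivariant Iwasawa main conjecture. We use no Kolyvagin derivatives, Kolyvagin systems or Stark systems. Instead, we divide a tame deformation of the Euler system by a power of an Euler factor and apply a codimension two argument. The proof also covers $p=3$ and dispenses with a hypothesis on Frobenius eigenvalues.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

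The purpose of this article is to show, by a direct argument, that Euler systems of higher rank come from determinants of Galois cohomology.

Fix a number field $K$, an odd prime $p$, and the ring of integers $\cA$ of a finite extension of $\QQ_p$. Consider a continuous representation of $G_K$ on a free $\cA$-module $T$ of finite rank, ramified at only finitely many places. The Euler systems of interest have rank
$$r:=\sum_{v\mid\infty}\rank_\cA H^0(K_v,T^\ast(1)),$$
which Kataoka and Sano \cite{KS} call the {\it basic rank}. We suppose throughout that $r\geq 1$.

\subsection{One half of the Iwasawa main conjecture}

Let $L_\infty$ be the compositum of a finite abelian extension $L/K$ and a $\ZZ_p^d$-extension $K_\infty/K$, where $d\geq 1$. If an infinite place $v$ ramifies in $L$, we require the rank of $H^0(K_v,T^\ast(1))$ to be half that of $T$. Write $\Lambda:=\cA[[\Gal(L_\infty/K)]]$ and $\TT:=T\otimes_\cA\Lambda$. Let $S$ be a finite set of places containing those above $p\infty$ and those at which $L$ or $T$ is ramified.

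An Euler system $c$ of rank $r$ gives an element $c_{L_\infty}$ in the target of a natural map
$$\Theta:{\det}_\Lambda^{-1}(\RG(\cO_{K,S},\TT))\to{\bigcap}_\Lambda^rH^1(\cO_{K,S},\TT).$$
For a canonical $c$, the main conjecture \cite[Conj.~3.4]{KS} predicts that $c_{L_\infty}$ is the image of a basis. We prove the following half of this prediction.

\begin{theorem}[see Theorem \ref{main} and Corollary \ref{cor}]\label{intro}
Under Hypotheses \ref{hyp local}, \ref{hyp inv} and \ref{hyp image}, the element $c_{L_\infty}$ lies in the image of $\Theta$ for every Euler system $c$ of rank $r$. If moreover $L=K$, $d=1$ and $c_{K_\infty}\neq0$, then $H^2(\cO_{K,S},\TT)$ is a torsion module and
$${\rm char}_\Lambda\left({\bigcap}_\Lambda^rH^1(\cO_{K,S},\TT)/\Lambda\cdot c_{K_\infty}\right)\subset{\rm char}_\Lambda(H^2(\cO_{K,S},\TT)).$$
\end{theorem}

This is due to Kataoka and Sano \cite[Th.~3.17 and 3.20]{KS} when, in addition, $p\geq5$ and $\Fr_\fq^{p^j}-1$ is injective on $T$ for all $\fq\notin S$ and $j\geq0$. Their proof uses two main results of Burns, Sakamoto and Sano \cite{BSS}. One is the construction of Kolyvagin systems from higher rank Euler systems. The other is the isomorphism between Kolyvagin and Stark systems, which rests on the connectedness of a graph of core vertices. Stark systems are then compared with determinants, following Kataoka \cite{Kataoka}. (For Kolyvagin systems with $p=3$, see Sakamoto \cite{Sak3}.)

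Later work has gone in several directions. Bullach and Burns \cite{BB} extend the machinery of \cite{BSS} to Selmer complexes. Sakamoto and Kurihara \cite{SK} determine the whole module of Euler systems, using either Kolyvagin systems or Rubin's bound \cite{Rubin} together with a hypothesis on $\mu$-invariants. For $L=K$ and the cyclotomic $\ZZ_p$-extension, Xu \cite{Xu} proves the divisibility at the height one prime above $p$ directly from norm relations, with no big image hypothesis, and uses Rubin's theorem at the other primes. We do not pursue these generalizations.

Our proof uses no earlier Euler system bound, not even in rank one. Its arithmetic inputs are class field theory, the Chebotarev density theorem, and the standard facts on Galois cohomology recalled in \S\ref{sec coh}.

\subsection{Tame deformations}

We outline the argument. The first cohomology group is the dual of a module $D$ which has a presentation with $r$ more generators than relations. The element $c_{L_\infty}$ is an alternating $r$-form on $D$, and the theorem says that it is a multiple of the form given by the maximal minors of the relation matrix. This is automatic if the minors generate an ideal of height at least two (Lemma \ref{forms}). So, after passing to finite coefficients, we deform the pair $(D,c_{L_\infty})$ until they do.

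To this end we take $s$ auxiliary primes $\fq$ whose Euler factors have the same image $Y$ in a finite quotient of $\Lambda$. The key step is to {\it let a generator of tame inertia at $\fq$ act as $1+YZ_\fq$}, where $Z_\fq$ is a variable. The relation between Frobenius and inertia at $\fq$ then becomes divisible by $Y$, and the Euler system becomes divisible by $Y^s$. The quotients give the desired deformation. Its linear term in the $Z_\fq$ can be read off from the residual representation, and a dimension count gives the bound on the height.

Several ingredients are borrowed. The description of exterior power biduals in \S\ref{sec es} is a dual form of Sakamoto's \cite[App.~B]{Sak}. The Chebotarev argument and the tame cocycle relation are familiar from Mazur--Rubin \cite[\S3.6]{MR} and Rubin \cite[Ch.~4]{Rubin}. Lemma \ref{free} corresponds to \cite[Prop.~3.23]{KS}, which comes from \cite{Kataoka}. The induction in Lemma \ref{divisible} is the one used by Darmon \cite{Darmon} for orders of vanishing. The dimension count is the usual one for $1$-generic matrices in the sense of Eisenbud \cite{Eisenbud}. We prove all of these in the form needed.

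The closest earlier method is that of \cite{Xu}, which also studies maximal minors of a tame deformation with generic linear term. Xu attributes it to Fan and Wan, who built on a manuscript released by OpenAI (see \cite[\S1.7]{Xu}). It works in a localization where the Euler factors are units. Removing denominators by a codimension two argument also occurs in \cite{SK}. The step for which we know no precedent is the substitution $1+YZ_\fq$ followed by division by $Y$, which lets us work integrally and equivariantly without inverting the Euler factors.

\subsection{Notation}

For a module $N$ over a commutative ring $B$, write $N^\ast:=\Hom_B(N,B)$ and
$$\Alt^r(N):=\left({\bigwedge}_B^rN\right)^\ast,\qquad{\bigcap}_B^rN:=\Alt^r(N^\ast).$$
Elements of $\Alt^r(N)$ are called {\it forms} on $N$. A form can be pulled back along a linear map. It also has a base change along any ring homomorphism $B\to B'$, which is a form on $N\otimes_BB'$. We write $\adj$ for the adjugate of an endomorphism of a free module, and $(-)^\vee$ for the Pontryagin dual.

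For a finite set of places $U\supset S$, the groups $H^i(\cO_{K,U},-)$ are the continuous cohomology groups of the Galois group $G_{K,U}$ of the maximal extension unramified outside $U$. The kernel of localization at all places of $U$ is denoted by $\Sha^i(U,-)$. The symbol $\Fr_v$ stands for an arithmetic Frobenius element.

For a finite abelian extension $F/K$, put $\cG_F:=\Gal(F/K)$, and let $S(F)$ consist of $S$ and the primes ramified in $F$. Let $K(\fq)$ and $K(1)$ be the maximal $p$-extensions of $K$ in the ray class field modulo $\fq$ and in the Hilbert class field, and put
$$K_{p^m}:=K(1)\bigl(\mu_{p^m},(\cO_K^\times)^{1/p^m}\bigr).$$
Finally, $L_n$ is the fixed field of $\Gal(L_\infty/L)^{p^n}$, and $\overline T$ is the reduction of $T$ modulo the maximal ideal of $\cA$.

\section{Euler systems as alternating forms}

In this section, we prove a lemma on forms and then express Euler systems and the map $\Theta$ in that language.

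\subsection{Determinantal forms}

Let $B$ be a noetherian ring, let $w=(w_1,\ldots,w_a)$ be a tuple of elements of $B^{a+r}$, and put $D:=B^{a+r}/\langle w_1,\ldots,w_a\rangle$. The rule
$$\delta_w(x_1,\ldots,x_r):=\det(w_1,\ldots,w_a,x_1,\ldots,x_r)$$
defines a form on $D$. Its image is the ideal $\fd(w)$ generated by the $a\times a$ minors of $w$.

\begin{lemma}\label{forms}\
\begin{itemize}
\item[(i)] The submodule $B\cdot\delta_w$ of $\Alt^r(D)$ is the same for all presentations of $D$ with $r$ more generators than relations.
\item[(ii)] If $B$ is a Cohen--Macaulay local ring and $\fd(w)$ has height at least two, then $\Alt^r(D)=B\cdot\delta_w$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Adjoining a generator, together with a relation expressing it in terms of the old generators, changes $\delta_w$ at most by a sign. So we may assume that two given presentations have the same generators. Their tuples of relations then have the same length and span the same submodule. Hence each of the two forms is a multiple of the other.

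(ii) Put $\fd:=\fd(w)$. At a prime not containing $\fd$, the $w_i$ are part of a basis, and so the surjection $\delta_w:\bigwedge^rD\to\fd$ is bijective there. Its kernel is therefore killed by a power of $\fd$. Since height equals grade in a Cohen--Macaulay ring, we have
$$\Hom_B(B/\fd,B)=\Ext^1_B(B/\fd,B)=0$$
(see \cite[Th.~1.2.5 and Cor.~2.1.4]{BH}). By the first vanishing, every form on $D$ is the composite of $\delta_w$ with a linear map $\fd\to B$. By the second, such a map is multiplication by an element of $B$.
\end{proof}

\subsection{Galois cohomology}\label{sec coh}

Let $U\supset S$ be finite and $N$ a finite $G_{K,U}$-module of $p$-power order. We use the following theorems of Poitou and Tate (see \cite[Ch.~VII and VIII]{NSW}).

\begin{itemize}
\item[(a)] For finite $v$, the groups $H^i(K_v,N)$ and $H^{2-i}(K_v,N^\vee(1))$ are dual. If $v\nmid p$ and $N$ is unramified at $v$, the unramified subgroups in degree one are exact annihilators of each other. The local pairings of two global classes sum to zero.
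\item[(b)] The group $\Sha^2(U,N)$ is dual to $\Sha^1(U,N^\vee(1))$. The cokernel of $H^2(\cO_{K,U},N)\to\bigoplus_{v\in U}H^2(K_v,N)$ is dual to $H^0(K,N^\vee(1))$.
\item[(c)] We have $H^i(\cO_{K,U},N)=0$ for $i>2$. If $N$ is a representation over a finite field and $h^i:=\dim H^i(\cO_{K,U},N)$, then
$$h^1-h^0-h^2=\sum_{v\mid\infty}\dim H^0(K_v,N^\vee(1)).$$
\end{itemize}

From now on we assume $H^0(L,T/p)=0$. By a {\it coefficient ring} we mean a finite product $B$ of complete noetherian local $\cA$-algebras with finite residue fields, together with a continuous character $\psi_B:G_K\to B^\times$ whose reduction modulo each maximal ideal is trivial on $G_L$. Morphisms are continuous and respect the characters. We write $T_B$ for $T\otimes_\cA B$ with $g\in G_K$ acting as $g\otimes\psi_B(g)^{-1}$. Group rings of Galois groups carry their tautological characters. In particular $\TT=T_\Lambda$.

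If $k$ is a residue field of $B$, then $T_k$ is the twist of $\overline T\otimes k$ by a character of $\cG_L$, so it has no invariants. By (c) and our condition on the infinite places,
\begin{equation}\label{euler char}
\dim_kH^1(\cO_{K,U},T_k)-\dim_kH^2(\cO_{K,U},T_k)=r.
\end{equation}

Suppose that $\psi_B$ is unramified outside $U$. The complex $\RG(\cO_{K,U},T_B)$ is perfect, and its derived tensor product with a finitely generated $B$-module $N$ is naturally $\RG(\cO_{K,U},T_B\otimes_BN)$ (see \cite[Prop.~1.6.5]{FK} and \cite[Ch.~3 and 4]{Nek}). It is therefore represented by a complex $C^1\to C^2$ of finitely generated projective modules in degrees one and two. If $B$ is local with residue field $k$, we can take $C^i$ free of rank $\dim_kH^i(\cO_{K,U},T_k)$. Define
$$D_U(B):=\coker\bigl((C^2)^\ast\to(C^1)^\ast\bigr).$$
Then, functorially in the finitely generated $B$-module $N$,
\begin{equation}\label{represent}
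\Hom_B(D_U(B),N)=H^1(\cO_{K,U},T_B\otimes_BN).
\end{equation}

This property determines $D_U(B)$, even if one allows only finite $N$. Consequently $D_U(B)\otimes_BB'=D_U(B')$ for any morphism $B\to B'$, and inflation gives a surjection $D_{U'}(B)\to D_U(B)$ for $U\subset U'$. A cocycle $\xi$ with values in $T_B\otimes_BD_U(B)$ is called {\it universal} if its class corresponds to the identity map. The identification \eqref{represent} then sends $f$ to the class of $(1\otimes f)\circ\xi$.

\subsection{Euler systems and determinants}\label{sec es}

Fix an abelian extension $\cK/K$ which contains $L_\infty$ and the fields $K(\fq)$ for all $\fq\notin S$. For $v\notin S$, put $P_v(x):=\det(1-\Fr_v^{-1}x\mid T^\ast(1))$.

\begin{definition}[{see \cite[\S2.1]{KS}}]
An {\it Euler system of rank $r$} is a family of elements
$$c_F\in{\bigcap}_{\cA[\cG_F]}^rH^1(\cO_{F,S(F)},T),$$
indexed by the finite extensions $F$ of $K$ in $\cK$, such that for $F\subset F'$ the map induced by corestriction sends $c_{F'}$ to $\bigl(\prod_{v\in S(F')\setminus S(F)}P_v(\Fr_v^{-1})\bigr)c_F$.
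\end{definition}

We shall only use fields $F$ which are $p$-extensions of $L$. Let $B$ be $\cA[\cG_F]$ for such an $F$, or $\Lambda$, and put $D:=D_U(B)$. By \eqref{represent} we have $H^1(\cO_{K,U},T_B)=D^\ast$. Pull-back along $D\to D^{\ast\ast}$ gives an identification
\begin{equation}\label{bidual}
{\bigcap}_B^rH^1(\cO_{K,U},T_B)=\Alt^r(D).
\end{equation}
Indeed, $B$ is reduced and Gorenstein, so $D\to D^{\ast\ast}$ has torsion kernel and is surjective at primes of height at most one. The pull-back is thus bijective at those primes, and hence bijective, since its source and target are both $B$-duals.

By Shapiro's lemma we may now regard $c_F$ as a form on $D_{S(F)}(\cA[\cG_F])$. Corestriction is induced by $\cA[\cG_{F'}]\to\cA[\cG_F]$, and on biduals it becomes base change of forms. (It suffices to check this after inverting $p$, when the forms $(x_j)_j\mapsto\det(\xi_i(x_j))$ with $\xi_i\in D^\ast$ span.) So the norm relation says that {\it the base change of $c_{F'}$ is the pull-back of $c_F$ multiplied by the Euler factors}
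\begin{equation}\label{euler factor}
P_v(\Fr_v^{-1})=\det\bigl(1-\N v^{-1}\Fr_v\mid T_{\cA[\cG_F]}\bigr),\qquad v\in S(F')\setminus S(F).
\end{equation}
In particular the forms $c_{L_n}$ are compatible under base change. Their limit is the form $c_{L_\infty}$ on $D_S(\Lambda)$.

Next we recall the map $\Theta$ of \cite{BS} and \cite{Kataoka}. Over each local factor of $\Lambda$, choose bases of $C^1$ and $C^2$. They give a basis of
$${\det}^{-1}(\RG(\cO_{K,S},\TT))=\det(C^1)\otimes\det(C^2)^{-1}.$$
By \eqref{euler char}, they also give a presentation $w$ of $D_S(\Lambda)$ with $r$ more generators than relations. Up to a sign convention, $\Theta$ sends this basis to $\delta_w$.

Suppose that $H^2(\cO_{K,S},\TT)$ is torsion, and let $Q(\Lambda)$ be the total quotient ring. Then $\Theta$ induces the canonical isomorphism
\begin{equation}\label{canonical}
Q(\Lambda)\otimes_\Lambda{\det}_\Lambda^{-1}(\RG(\cO_{K,S},\TT))\simeq Q(\Lambda)\otimes_\Lambda{\bigcap}_\Lambda^rH^1(\cO_{K,S},\TT).
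\end{equation}
To see this, take bases over $Q(\Lambda)$ in which the differential is a coordinate projection. Both maps then produce the exterior product of the $r$ basis vectors in its kernel.

\section{One half of the Iwasawa main conjecture}

In \S\ref{sec statement}, we list the hypotheses, state the main result and deduce the divisibility of characteristic ideals. The proof of the main result occupies \S\ref{sec proof}.

\subsection{Statement of the main result}\label{sec statement}

For $m\geq1$ and $n\geq0$, put
$$R_{m,n}:=(\cA/p^m)[\cG_{L_n}],\qquad T_{m,n}:=T_{R_{m,n}},$$
and let $F_{m,n}$ be the compositum of $K_{p^m}$ with the field cut out by $T_{m,n}$.

\begin{hypothesis}[{\cite[Hyp.~3.12]{KS}}]\label{hyp local}
The group $H^2(L\otimes_KK_v,T)$ vanishes at each finite place $v\in S$.
\end{hypothesis}

\begin{hypothesis}[{\cite[Hyp.~3.13]{KS}}]\label{hyp inv}
Neither $T/p$ nor $(T/p)^\vee(1)$ has a non-zero $G_L$-invariant element.
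\end{hypothesis}

\begin{hypothesis}[{\cite[Hyp.~3.14]{KS}}]\label{hyp image}
The $G_K$-representation $\overline T$ is irreducible, and for all $m$ and $n$:
\begin{itemize}
\item[(i)] some $\tau\in G_{K_{p^m}}$ satisfies $T_{m,n}/(1-\tau)T_{m,n}\simeq R_{m,n}$;
\item[(ii)] $H^1(F_{m,n}/K,T_{m,n})=H^1(F_{m,n}/K,T_{m,n}^\vee(1))=0$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{main}
Let $p$ be odd and $r\geq1$, and assume Hypotheses \ref{hyp local}, \ref{hyp inv} and \ref{hyp image}. For every Euler system $c$ of rank $r$, there is an element
$$\mathfrak z\in{\det}_\Lambda^{-1}(\RG(\cO_{K,S},\TT))$$
with $\Theta(\mathfrak z)=c_{L_\infty}$. In particular, if $H^2(\cO_{K,S},\TT)$ is torsion, then \eqref{canonical} maps $\mathfrak z$ to $c_{L_\infty}$.
\end{theorem}

\begin{corollary}\label{cor}
Assume in addition that $L=K$, $d=1$ and $c_{K_\infty}\neq0$. Then $H^2(\cO_{K,S},\TT)$ is torsion, and the inclusion of characteristic ideals in Theorem \ref{intro} holds.
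\end{corollary}

\begin{proof}
Localize at a height one prime $\fp$ and put the differential $C^1\to C^2$ in Smith normal form, with diagonal entries $d_1,\ldots,d_a$. None of them is zero, because $\Theta\neq0$ by the theorem. The localization of $H^2$ is $\bigoplus_i\Lambda_\fp/(d_i)$, and that of the image of $\Theta$ is $d_1\cdots d_a$ times the free rank one module $\Alt^r(D_S(\Lambda)_\fp)$. This image contains $c_{K_\infty}$, which gives the inclusion at $\fp$.
\end{proof}

If $c_{K_\infty}=0$, the inclusion holds trivially, with the convention that a non-torsion module has characteristic ideal zero.

\subsection{Proof of Theorem \ref{main}}\label{sec proof}

\subsubsection{Reduction to finite coefficients}

It suffices to work over one local factor $\Lambda_0$ of $\Lambda$. Let $k$ be its residue field, and put
$$V:=T_k,\qquad V':=V^\ast(1)\simeq V^\vee(1).$$
We first record what the hypotheses say about these representations.

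\begin{lemma}\label{residual}\
\begin{itemize}
\item[(i)] $V$ and $V'$ are absolutely irreducible and have no non-zero $G_K$-invariants.
\item[(ii)] $H^2(K_v,V)=0$ for all $v\in S$.
\item[(iii)] For $F=F_{m,n}$, restriction to $G_F$ is injective on $H^1(K,V)$ and on $H^1(K,V')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The endomorphism ring of $\overline T$ is a field acting on the line $\overline T/(1-\tau)\overline T$, so it consists of scalars. Thus $\overline T$ is absolutely irreducible, and so are $V$ and $V'$. The claim on invariants follows from Hypothesis \ref{hyp inv}.

(ii) For finite $v$, the functor $H^2(K_v,-)$ is right exact and $V$ is a quotient of $T_{\cA[\cG_L]}$, so Hypothesis \ref{hyp local} applies. For infinite $v$, use that $p$ is odd.

(iii) The module $k$ is both a submodule and a quotient of the artinian ring $R_{m,n}$. This gives embeddings $V\to T_{m,n}$ and $V'\to T_{m,n}^\vee(1)$. As $G_L$-modules, their cokernels are successive extensions of copies of $\overline T$ and $\overline T^\vee(1)$ respectively, and so have no invariants. Hypothesis \ref{hyp image}(ii) now gives $H^1(F/K,V)=H^1(F/K,V')=0$.
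\end{proof}

Put
$$H:=H^1(\cO_{K,S},V),\qquad H':=\Sha^1(S,V'),\qquad e:=\dim_kH'.$$
By (b) and Lemma \ref{residual}(ii), the space $H^2(\cO_{K,S},V)$ is dual to $H'$, and so $\dim_kH=e+r$. Hence $D_S(\Lambda_0)$ has a presentation with $e+r$ generators and $e$ relations. Let $\delta$ be the associated form. We must show that the $\Lambda_0$-component of $c_{L_\infty}$ is a multiple of $\delta$. This is clear if $e=0$, so we assume $e\geq1$ and set
$$s:=e(e+r).$$

Fix a proper open ideal $\fa$ of $\Lambda_0$ and put $R:=\Lambda_0/\fa$. Let $c_R$ and $\delta_R$ be the base changes of $c_{L_\infty}$ and $\delta$ to $R$. We shall prove
\begin{equation}\label{goal}
c_R\in R\cdot\delta_R.
\end{equation}
This is enough. Indeed, both forms can be viewed in the finite free module $\Alt^r(\Lambda_0^{e+r})$, in which $\Lambda_0\cdot\delta$ is closed, and $\fa$ is arbitrary.

Choose $m\geq1$ with $p^m\in\fa$, and put $m':=m+s+1$.

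\subsubsection{The Euler factor}

We need a finite ring over $R$ in which the Euler factor can be cancelled at the cost of reducing modulo $\fa$. This is where the extension $K_\infty$ is used.

\begin{lemma}\label{sigma}
There are an element $\sigma\in G_{K_{p^{m'}}}$ and an open ideal $\fb\subset\fa$ such that $R':=\Lambda_0/\fb$ and $Y:=\det(1-\sigma\mid T_{R'})$ have the following properties:
\begin{itemize}
\item[(i)] $T_R/(1-\sigma)T_R\simeq R$;
\item[(ii)] $p^m=Y^{s+2}=0$ in $R'$;
\item[(iii)] if $x\in R'$ and $Y^{s+1}x=0$, then $x\in\fa R'$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $R$ is a quotient of $R_{m',n}$ for large $n$. By Hypothesis \ref{hyp image}(i), the elements of $G_{K_{p^{m'}}}$ satisfying (i) therefore form a non-empty open subset of $G_K$. So one of them, say $\sigma$, has image $\gamma\neq1$ in $\Gamma:=\Gal(K_\infty/K)$. Put $y:=\det(1-\sigma\mid T_{\Lambda_0})$. This element kills the cokernel of $1-\sigma$, so $y\in\fa$ by (i).

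Splitting the surjection $\Gal(L_\infty/K)\to\Gamma$, we can write $\Lambda_0/p^m=O[[\Gamma]]$ with a finite local ring $O$. This module has a finite filtration with graded pieces isomorphic to the domain $k[[\Gamma]]$. The image of $y$ in $k[[\Gamma]]$ is a polynomial in $\gamma^{-1}$ with constant term $1$, and it is non-zero because $\gamma$ has infinite order. Hence $y$ is not a zero divisor on $\Lambda_0/p^m$.

It follows that $y^{s+1}x\in(p^m,y^{s+2})$ implies $x\in(p^m,y)\subset\fa$. In other words, the compact set $y^{s+1}(\Lambda_0\setminus\fa)$ does not meet the closed ideal $(p^m,y^{s+2})$. For large $j$, it therefore does not meet $\fb:=(p^m,y^{s+2})+\fa^j$. This ideal satisfies (ii) and (iii).
\end{proof}

Fix $\sigma$, $R'$ and $Y$ as in the lemma. Choose $n$ so that $R'$ is a quotient of $R_{m',n}$, and put $F:=F_{m',n}$. Every element of the coset $G_F\sigma$ fixes $K_{p^{m'}}$ and acts on $T_{R'}$ as $\sigma$ does.

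\subsubsection{The auxiliary primes}

The operator $1-\sigma$ has corank one on $V$. Since $\sigma$ fixes $\mu_p$, the same is true on $V'$. Choose a linear form $\ell:T_{R'}\to R'$ whose reduction is non-zero on the line $V^{\sigma=1}$. We also write $\ell$ for the induced map $T\otimes_\cA N\to N$, for any $R'$-module $N$. On $V$, the operator $\adj(1-\sigma)$ has image $V^{\sigma=1}$ and kernel $(1-\sigma)V$. Thus
$$\lambda:=\ell\circ\adj(1-\sigma):V\to k$$
has kernel $(1-\sigma)V$. Choose also $\lambda':V'\to k$ with kernel $(1-\sigma)V'$.

For $g\in G_F\sigma$, evaluation of cocycles defines linear forms
$$u_g(\xi):=\lambda(\xi(g)),\qquad u'_g(\eta):=\lambda'(\eta(g))$$
on $H^1(K,V)$ and $H^1(K,V')$. We extend them linearly over an algebraic closure $\bar k$ of $k$.

\begin{lemma}\label{cheb}
There is a set $Q$ of $s$ primes $\fq\notin S$, with Frobenius lifts $\phi_\fq\in G_F\sigma$, having the following property. For all non-zero $\xi\in\bar k\otimes_kH$ and $\eta\in\bar k\otimes_kH'$, some $\fq\in Q$ satisfies $u_{\phi_\fq}(\xi)\,u'_{\phi_\fq}(\eta)\neq0$.
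\end{lemma}

\begin{proof}
Let $\xi$ and $\eta$ be non-zero. By Lemma \ref{residual}(iii), the restriction of $\xi$ to $G_F$ is a non-zero homomorphism. Its image is $G_K$-stable, and so spans $\bar k\otimes_kV$. Hence $h\mapsto\lambda(\xi(h))$ is a non-zero homomorphism $G_F\to\bar k$. Since
$$u_{h\sigma}(\xi)=\lambda(\xi(h))+u_\sigma(\xi),$$
the set of $h\in G_F$ with $u_{h\sigma}(\xi)=0$ has normalized Haar measure at most $1/p$. The same holds for $\eta$. As $2/p<1$, some $g\in G_F\sigma$ satisfies $u_g(\xi)u'_g(\eta)\neq0$.

The space of bilinear forms on $H\times H'$ has dimension $s$. So the span of all the forms $u_g\otimes u'_g$ is already spanned by those attached to $s$ elements $g_1,\ldots,g_s$, with repetitions allowed. The form $u_g\otimes u'_g$ is a locally constant function of $g$. By the Chebotarev density theorem, we may therefore take the $g_i$ to be Frobenius lifts at places of $\overline\QQ$ above distinct primes outside $S$.
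\end{proof}

Fix such a set $Q$, and put
$$U:=S\cup Q,\qquad u_\fq:=u_{\phi_\fq},\qquad u'_\fq:=u'_{\phi_\fq}.$$
Since $H\neq0$, the $u'_\fq$ have no common non-trivial zero on $H'$. Each $\fq\in Q$ splits completely in $K_{p^{m'}}$, and in particular $\N\fq\equiv1\pmod{p^{m'}}$.

In the chosen decomposition group at $\fq$, let $t_\fq$ lift a topological generator of tame inertia. Let $\xi$ be a cocycle of this group with values in a tamely ramified pro-$p$ module. It factors through the tame quotient, where $\phi_\fq t_\fq=t_\fq^{\N\fq}\phi_\fq$. Therefore
$$\xi(\phi_\fq)+\phi_\fq\xi(t_\fq)=\sum_{i=0}^{\N\fq-1}t_\fq^i\,\xi(t_\fq)+t_\fq^{\N\fq}\xi(\phi_\fq).$$
If $\sum_{0\leq i<p^{m'}}t_\fq^i$ acts as zero on the module, then $t_\fq^{p^{m'}}$ acts trivially, and the equality becomes
\begin{equation}\label{tame}
(1-\phi_\fq)\,\xi(t_\fq)=(1-t_\fq)\,\xi(\phi_\fq).
\end{equation}

This applies to $T_R\otimes_RN$ for any finite $R$-module $N$, and shows that $(1-\sigma)\xi(t_\fq)=0$ in that case. The map $(1-\sigma,\ell):T_R\to T_R\oplus R$ is injective modulo the maximal ideal, and hence split injective. So, for cocycles with values in $T_R\otimes_RN$,
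\begin{equation}\label{unramified}
\xi\text{ is unramified at }\fq\iff\ell(\xi(t_\fq))=0.
\end{equation}
Taking for $\xi$ a universal cocycle, we define $v_\fq:=\ell(\xi(t_\fq))\in D_U(R)$.

\begin{lemma}\label{free}
The $R$-module $D_U(R)$ is free of rank $r+s$, and
$$D_S(R)=D_U(R)/\langle v_\fq:\fq\in Q\rangle.$$
\end{lemma}

\begin{proof}
The second claim follows from \eqref{represent} and \eqref{unramified}.

By local duality and Lemma \ref{sigma}(i), we have $H^2(K_\fq,T_R)\simeq R$ and $H^2(K_\fq,V)\simeq k$ for $\fq\in Q$. An element of $\Sha^1(U,V')$ lies in $H'$ and is killed by every $u'_\fq$, so it is zero. By (b) and Lemma \ref{residual}(ii), it follows that $\dim_kH^2(\cO_{K,U},V)\leq s$. Thus $\RG(\cO_{K,U},T_R)$ is represented by a complex $R^{a+r}\to R^a$ with $a\leq s$.

On the other hand, $T_R^\vee(1)$ is a successive extension of copies of $V'$, and so has no invariants. By (b), the cokernel of $R^{a+r}\to R^a$ maps onto $\bigoplus_{\fq\in Q}H^2(K_\fq,T_R)\simeq R^s$. Counting elements, we find that $a=s$ and that the differential is zero.
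\end{proof}

In particular $H_U:=H^1(\cO_{K,U},V)$ has dimension $r+s$. We use the same symbol for $v_\fq$ and for its image in $D_U(k)=H_U^\ast$. Introduce variables $Z=(Z_\fq)_{\fq\in Q}$.

\begin{proposition}\label{height}
For $\fq\in Q$, let $\epsilon_\fq\in k[[Z]]$ have constant term $1$, and put
$$\overline w_\fq:=\epsilon_\fq v_\fq+Z_\fq u_\fq\in H_U^\ast\otimes_kk[[Z]].$$
Then the ideal $\fd(\overline w)$ of $k[[Z]]$ has height at least two.
\end{proposition}

\begin{proof}
The unramified subgroup of $H^1(K_\fq,V')$ is a line with coordinate $u'_\fq$. By (a), it is dual to the quotient of $H^1(K_\fq,V)$ by its unramified subgroup, on which $v_\fq$ is a coordinate by \eqref{unramified}. After multiplying each $u'_\fq$ by a non-zero constant, the local pairing of $\xi\in H_U$ and $\eta\in H'$ at $\fq$ is therefore $v_\fq(\xi)u'_\fq(\eta)$. These pairings sum to zero, as $\eta$ is trivial at $S$. We obtain a complex
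$$0\to H\to H_U\xrightarrow{(v_\fq)_\fq}k^Q\xrightarrow{(a_\fq)_\fq\mapsto\sum a_\fq u'_\fq}(H')^\ast\to0.$$
It is exact at $H_U$ by \eqref{unramified}, at $(H')^\ast$ by Lemma \ref{cheb}, and then at $k^Q$ by counting dimensions.

Choose splittings $H_U=W\oplus H$ and $k^Q=W\oplus(H')^\ast$. Write $O_j$ for any matrix with entries in $(Z)^j$. The map $(\epsilon_\fq^{-1}\overline w_\fq)_\fq$ then has the matrix
$$\begin{pmatrix}1+O_1&O_1\\O_1&\cL(Z)+O_2\end{pmatrix},\qquad\text{where }\cL(Z):=\sum_{\fq\in Q}Z_\fq\,u_\fq\otimes u'_\fq.$$
Eliminating the invertible upper left block, we see that $\fd(\overline w)$ is generated by the maximal minors of an $e\times(e+r)$ matrix of the shape $\cL(Z)+O_2$.

Suppose that the height is at most one. Since $k[[Z]]$ is factorial, these minors have a common irreducible factor. Its homogeneous part of lowest degree divides every maximal minor of $\cL(Z)$. Hence
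$$X:=\{z\in\bar k^Q\mid\rank\cL(z)<e\}$$
contains a hypersurface.

However, $X$ is the projection of the variety of pairs $(z,[\eta])$, with $[\eta]$ in the projective space of $\bar k\otimes_kH'$, such that
$$\sum_{\fq\in Q}z_\fq u'_\fq(\eta)u_\fq=0\quad\text{in }\bar k\otimes_kH^\ast.$$
For each $\eta\neq0$, the elements $u'_\fq(\eta)u_\fq$ span $\bar k\otimes_kH^\ast$, by Lemma \ref{cheb}. The fibre over $[\eta]$ is thus a linear space of dimension $s-(e+r)$. It follows that
$$\dim X\leq(e-1)+s-(e+r)=s-r-1\leq s-2,$$
which is a contradiction.
\end{proof}

\subsubsection{The tame deformation}

For $I\subset Q$, let $K(I)$ be the compositum of $K(1)$ and the fields $K(\fq)$ with $\fq\in I$, and put $\cG_I:=\Gal(K(I)/K)$. By class field theory,
$$\Delta_I:=\Gal(K(I)/K(1))=\prod_{\fq\in I}\Delta_\fq.$$
Here $\Delta_\fq$ is the inertia group at $\fq$. It is generated by $t_\fq$ and is isomorphic to the $p$-part of $(\cO_K/\fq)^\times/\cO_K^\times$. Its order is divisible by $p^{m'}$, because $\fq$ splits completely in $K_{p^{m'}}$. In particular $S(L_nK(I))=S\cup I$.

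We make $R'[\cG_I]$ a coefficient ring by means of the character $g\mapsto\psi_{R'}(g)\cdot g|_{K(I)}$. By base change, $c_{L_nK(I)}$ gives a form $c_I$ on $D_{S\cup I}(R'[\cG_I])$. For $\fq\in Q\setminus I$, the element $\phi_\fq$ fixes $K(1)$, and $\N\fq=1$ in $R'$. So the image $E_{\fq,I}\in R'[\cG_I]$ of the Euler factor \eqref{euler factor} satisfies
\begin{equation}\label{augmentation}
E_{\fq,I}\in R'[\Delta_I],\qquad\text{and $E_{\fq,I}$ has augmentation $Y$.}
\end{equation}

For $1\leq j\leq s+2$, we have ${\rm ord}_p\binom{p^{m'}}{j}=m'-{\rm ord}_p(j)\geq m$. Lemma \ref{sigma}(ii) therefore gives
\begin{equation}\label{norm zero}
\sum_{0\leq i<p^{m'}}(1+YZ_\fq)^i=\sum_{j\geq1}\binom{p^{m'}}{j}(YZ_\fq)^{j-1}=0\quad\text{in }R'[[Z]].
\end{equation}
In particular $(1+YZ_\fq)^{p^{m'}}=1$, so $t_\fq^{-1}\mapsto1+YZ_\fq$ defines an $R'$-algebra homomorphism $R'[\Delta_Q]\to R'[[Z]]$. Put
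$$B:=R'[\cG_Q]\otimes_{R'[\Delta_Q]}R'[[Z]],$$
with the character coming from $R'[\cG_Q]$. Then $t_\fq$ acts on $T_B$ as the scalar $1+YZ_\fq$. The ring $B$ is free of rank $[K(1):K]$ over $R'[[Z]]$. (If $K(1)=K$, it is just $R'[[Z]]$.)

There are two surjective morphisms of coefficient rings,
$$B\to R'\qquad\text{and}\qquad B\to k[[Z]].$$
Both send $\cG_Q$ to $1$. The first sends each $Z_\fq$ to $0$, and the second reduces $R'$ to $k$. The second has nilpotent kernel, since $R'[\cG_Q]$ is a finite local ring. In particular $B$ is local.

Let $c_B$ be the base change of $c_Q$ to $B$. The next two lemmas are the divisibilities announced in the introduction.

\begin{lemma}\label{divisible}
The form $c_B$ on $D_U(B)$ takes values in $Y^sB$.
\end{lemma}

\begin{proof}
Let $J\subset R'[\Delta_Q]$ be the ideal generated by $Y$ and the augmentation ideal. Since $JB=YB$, it suffices to show that $c_Q$ takes values in $J^sR'[\cG_Q]$.

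Fix $x\in\bigwedge^rD_U(R'[\cG_Q])$. A set of coset representatives for $\cG_Q/\Delta_Q$ gives a basis of $R'[\cG_I]$ over $R'[\Delta_I]$ for all $I$ at once. Fix one of the representatives, and let $f_I\in R'[\Delta_I]\subset R'[\Delta_Q]$ be the corresponding coordinate of the value of $c_I$ at the image of $x$. We prove that $f_I\in J^{\#I}$ by induction on $\#I$. The case $I=\emptyset$ is trivial.

Let $\pi_\fq$ be the endomorphism of $R'[\Delta_Q]$ induced by the projection which kills the factor $\Delta_\fq$. For $I'\subsetneq I$, the norm relation, \eqref{augmentation} and the induction hypothesis give
$$\Bigl(\prod_{\fq\in I\setminus I'}\pi_\fq\Bigr)f_I=\Bigl(\prod_{\fq\in I\setminus I'}E_{\fq,I'}\Bigr)f_{I'}\in J^{\#I}.$$
Hence $f_I$ is congruent to $\bigl(\prod_{\fq\in I}(1-\pi_\fq)\bigr)f_I$ modulo $J^{\#I}$. But this operator sends a group element $\prod_{\fq\in I}g_\fq$ of $\Delta_I$ to $\prod_{\fq\in I}(g_\fq-1)\in J^{\#I}$. This completes the induction.
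\end{proof}

\begin{lemma}\label{relations}
For each $\fq\in Q$, there is an element $w_\fq\in D_U(B)$ such that
\begin{itemize}
\item[(i)] $Yw_\fq=0$;
\item[(ii)] the image of $w_\fq$ in $D_U(R)$ is $v_\fq$;
\item[(iii)] the image of $w_\fq$ in $D_U(k[[Z]])=H_U^\ast\otimes_kk[[Z]]$ is $\epsilon_\fq v_\fq+Z_\fq u_\fq$, where $\epsilon_\fq$ has constant term $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The image of $\phi_\fq$ in $\cG_Q$ lies in $\Delta_Q$. So $\phi_\fq$ acts on $T_B=T_{R'}\otimes_{R'}B$ as $\sigma\otimes(1+Y\beta)$, for some $\beta\in R'[[Z]]$ with constant term zero. It follows that
$$\det(1-\phi_\fq\mid T_B)=Y\epsilon_\fq,\qquad\epsilon_\fq\in1+\beta R'[[Z]].$$
Let $\xi$ be a universal cocycle for $D_U(B)$. By \eqref{norm zero} we may apply \eqref{tame}, which reads
$$(1-\phi_\fq)\,\xi(t_\fq)+YZ_\fq\,\xi(\phi_\fq)=0.$$
Applying $\ell\circ\adj(1-\phi_\fq)$, we obtain $Yw_\fq=0$ for
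$$w_\fq:=\epsilon_\fq\,\ell\bigl(\xi(t_\fq)\bigr)+Z_\fq\,\ell\bigl(\adj(1-\phi_\fq)\,\xi(\phi_\fq)\bigr).$$
A universal cocycle remains universal after base change, and $\phi_\fq$ acts on $T_{k[[Z]]}=V\otimes_kk[[Z]]$ as $\sigma$. So (ii) and (iii) follow from the definitions of $v_\fq$ and $u_\fq$.
\end{proof}

\subsubsection{Completion of the proof}

By Lemma \ref{free} and Nakayama's lemma, there is a surjection
$$B^{r+s}\to D_U(B).$$
It becomes bijective after base change to $R$ or to $k[[Z]]$, since the target is then free of rank $r+s$. Lift each $w_\fq$ to $B^{r+s}$, keeping the same name, and put
$$\widetilde B:=B/\fa B,\qquad\widetilde D:=\widetilde B^{r+s}/\langle w_\fq:\fq\in Q\rangle.$$
Lemmas \ref{free} and \ref{relations}(ii) show that $\widetilde D\otimes_{\widetilde B}R=D_S(R)$.

We claim that $c_R$ lifts to a form on $\widetilde D$. By Lemma \ref{divisible}, the pull-back of $c_B$ to the free module $B^{r+s}$ can be written as $Y^s\kappa$ with $\kappa\in\Alt^r(B^{r+s})$. By Lemma \ref{relations}(i),
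$$Y^{s+1}\kappa(w_\fq,x_2,\ldots,x_r)=0\qquad(\fq\in Q,\ x_i\in B^{r+s}).$$
Since $B$ is free over $R'[[Z]]$, we can apply Lemma \ref{sigma}(iii) coefficient by coefficient, and we get $\kappa(w_\fq,x_2,\ldots,x_r)\in\fa B$. Thus $\kappa$ induces a form $\widetilde\kappa$ on $\widetilde D$.

Now apply $B\to R'$. By the norm relation for $L_nK(Q)/L_n$, in which each of the $s$ Euler factors maps to $Y$, the base change of $Y^s\kappa$ is $Y^s$ times the pull-back of the form on $D_S(R')$ given by $c_{L_\infty}$. Lemma \ref{sigma}(iii) allows us to cancel $Y^s$ after reducing modulo $\fa$. Hence the base change of $\widetilde\kappa$ to $R$ is $c_R$, as claimed.

Finally, the local ring $\widetilde B$ is finite and free over $R[[Z]]$, so it is Cohen--Macaulay. Its quotient by a nilpotent ideal is $k[[Z]]$. By Lemma \ref{relations}(iii) and Proposition \ref{height}, the ideal $\fd(w)$ of $\widetilde B$ therefore has height at least two. Lemma \ref{forms}(ii) gives
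$$\widetilde\kappa\in\widetilde B\cdot\delta_w.$$
After base change to $R$, this says that $c_R$ is a multiple of the form attached to a presentation of $D_S(R)$ with $r+s$ generators and $s$ relations. By Lemma \ref{forms}(i), it is a multiple of $\delta_R$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\end{document}
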